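\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareSymbolFont{bbold}{U}{bbold}{m}{n}
\DeclareSymbolFontAlphabet{\mathbbold}{bbold}
\newcommand{\GGamma}{\mathbbold{\Gamma}}
\newcommand{\LLambda}{\mathbbold{\Lambda}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qTr}{\operatorname{qTr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bs}{\backslash}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}

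\title[The quantum Schlichting completion]{A short construction of the Schlichting completion for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Skalski, Vergnioux and Voigt that a Hecke pair of discrete quantum groups can be completed to an algebraic quantum group with a compact open quantum subgroup, preserving the quotient space and the Hecke algebra. The argument uses translates of the indicator function of the subgroup. We also prove the boundedness of Hecke operators and property (RT) directly, with explicit constants and for arbitrary quantum subgroups.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group $\Gamma$ and a subgroup $\Lambda$ form a Hecke pair if each double coset $\Lambda g\Lambda$ consists of finitely many one-sided cosets. A construction of Schlichting \cite{Sch} replaces such a pair by a locally compact group with a compact open subgroup, without changing the coset space or the Hecke algebra. For its uses in operator algebras see \cite{Tza}, \cite{KLQ}.

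Skalski, Vergnioux and Voigt carried this construction over to Hecke pairs $(\GGamma,\LLambda)$ of discrete quantum groups. Their main theorem says that an explicit subalgebra of $\ell^\infty(\GGamma)$ defines an algebraic quantum group $\GG$, with a compact open quantum subgroup $\HH$ such that $(\GG,\HH)$ and $(\GGamma,\LLambda)$ have the same quotient space and the same Hecke algebra \cite[Theorem~4.13, Propositions~4.11 and~4.14]{SVV}. The proof first describes the module category of $\GGamma/\LLambda$. It combines this description with the strong invariance of the Haar weights to obtain an invariant functional $\mu$ on $c_c(\GGamma/\LLambda)$, and then lifts $\mu$ along an equivariant conditional expectation. The boundedness of Hecke operators is deduced from the regular representation of $\GG$. An inequality between quantum dimensions, called property (RT), is deduced in turn from boundedness, and a categorical proof of it is left open there.

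\bigskip

In this note we prove all these statements by a shorter route. Let $p$ be the indicator function of $\LLambda$, and write $f\tl x$ for the translate of a function $f$ by an element $x$ of the group algebra. A single partial trace computation shows that the indicator function of any coset is a translate of $p$. The Leibniz rule for translations then moves any function supported on a coset back to $\LLambda$. As a result the Hecke convolution, the functional $\mu$ and the Haar functional $\varphi$ of $\GG$ are determined by
\[
  (p\tl x)*b=b\tl x,\qquad \mu(p\tl x)=x(1),\qquad \varphi(g\tl x)=h(g)\,x(1),
\]
where $g$ is a function on $\HH$ and $h$ is the Haar state of $\HH$. Invariance and independence of coset representatives can be read off from these formulas. The module category, strong invariance and the conditional expectation are no longer needed.

\bigskip

Section~\ref{sec_prelim} fixes the notation and lists the standard facts we use. The first two formulas above are proved in Paragraph~\ref{sec_quotient}, and this is all that is required to construct the completion in Theorem~\ref{thm_main}. The two Hecke algebras are compared in Theorem~\ref{thm_compare}. Independently of the completion, Theorem~\ref{thm_bounded} bounds the norm of Hecke operators, and Proposition~\ref{prp_RT} derives property (RT) by counting dimensions. These two results hold without the Hecke condition. No result of \cite{SVV} is used in the proofs. We do not revisit the examples, the explicit computation of the modular function or the reduction procedure given in that paper.

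Several ingredients come from earlier work. The definitions are those of \cite{SVV}, and so is the finite rank argument which appears in shortened form in Proposition~\ref{prp_hopf}. The statements of Paragraph~\ref{sec_quotient} are essentially known, and our point is their quick derivation. Up to the value of the constant, the first formula of Lemma~\ref{lem_key} is the mirror image of \cite[Lemma~3.5]{KKSV}. The finite dimensionality in Proposition~\ref{prp_quotient} goes back to \cite[Lemma~3.3]{VV}. De Commer and Dzokou Talla \cite[Section~1]{DCDT} describe general coideals and their integrals through translates of a group-like projection. For classical groups, Landstad and Van Daele \cite{LVD} obtain multiplier Hopf algebras as spans of translates of functions on a compact open subgroup. The proof of Theorem~\ref{thm_bounded} is a variant of Fell's absorption principle. Cosets in rigid $C^*$-tensor categories, their dimensions and almost normality are studied in \cite{KRVV}, \cite{Val}. Finally, a different, Tannaka--Krein type construction of algebraic quantum groups acting on discrete quantum spaces is given in \cite{Rol}.

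\section{Preliminaries}\label{sec_prelim}

This section contains only notation and general facts, for which we refer to \cite{NT}, \cite{VD98}. The symbol $\odot$ stands for the algebraic tensor product, and scalar products are linear on the right.

\subsection{Algebraic quantum groups}

A multiplier Hopf $*$-algebra is a $*$-algebra $\Oo$ with nondegenerate product and a coassociative $*$-homomorphism $\Delta:\Oo\to\mathcal M(\Oo\odot\Oo)$ such that
\[
  T_1(f\otimes g)=\Delta(f)(1\otimes g),\qquad T_2(f\otimes g)=(f\otimes 1)\Delta(g)
\]
are bijections of $\Oo\odot\Oo$. It defines an \emph{algebraic quantum group} $\GG$ if it has a non-zero positive functional $\varphi$ with $(\id\otimes\varphi)((g\otimes1)\Delta(f))=\varphi(f)g$ for all $f,g\in\Oo$. It then gives rise to a locally compact quantum group \cite{KVD}. A \emph{compact open quantum subgroup} $\HH$ is specified by a non-zero central projection $p\in\Oo$ with $\Delta(p)(1\otimes p)=p\otimes p$. One puts $c_c(\GG/\HH)=\{f\in\Oo\mid(1\otimes p)\Delta(f)=f\otimes p\}$ and defines $c_c(\HH\bs\GG)$ symmetrically.

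We shall use the existence of the Haar state on a compact quantum group \cite{Wor}, \cite{VD95}. Namely, let $C$ be a unital $C^*$-algebra and $\Delta:C\to C\otimes_{\min}C$ a coassociative unital $*$-homomorphism such that $\Delta(C)(1\otimes C)$ and $\Delta(C)(C\otimes 1)$ span dense subspaces. Then there is a state $h$ on $C$ with $(\id\otimes h)\Delta=h(\,\cdot\,)1=(h\otimes\id)\Delta$.

\subsection{Discrete quantum groups}

Let $\GGamma$ be a discrete quantum group and $I$ the set of classes of its irreducible corepresentations. We have the $*$-algebra $c(\GGamma)=\prod_{\alpha\in I}B(H_\alpha)$, its bounded part $\ell^\infty(\GGamma)$, and the structure maps $\Delta$, $\epsilon$, $S$. The components of $f\in c(\GGamma)$ are written $f_\alpha$, and $\Supp f=\{\alpha\mid f_\alpha\neq0\}$. For $X,Y\subset I$ let $p_X$ be the central projection with support $X$, let $\bar X$ be the set of conjugates, and let $XY$ be the set of irreducible subobjects of the $\alpha\otimes\beta$ with $\alpha\in X$, $\beta\in Y$. Then $S(p_X)=p_{\bar X}$.

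A corepresentation $v$ is viewed as a representation of $c(\GGamma)$. We write $d(v)$ for its quantum dimension and $d_X(v)$ for that of the subobject given by $v(p_X)$. The quantum trace on $B(H_v)$ is $\qTr_v=t_v^*(1\otimes\,\cdot\,)t_v$, where $t_v:1\to\bar v\otimes v$ belongs to a standard solution of the conjugate equations. If $P\in\End(v\otimes w)$ is a projection, then $(\qTr_v\otimes\id)(P)$ belongs to $\End(w)$, being a composition of intertwiners, and $(\qTr_v\otimes\qTr_w)(P)$ is the quantum dimension of the range of $P$. The Haar weights are $h_R=\sum_\alpha d(\alpha)\qTr_\alpha$ and $h_L=h_R\circ S$. Both are positive and faithful.

Put $\Aa_X=\bigoplus_{\alpha\in X}B(H_\alpha)^*$. The group algebra $\Aa=\Aa_I$ is a Hopf algebra with bijective antipode, and its linear dual is $c(\GGamma)$. In Sweedler notation,
\[
  (xy)(f)=(x\otimes y)\Delta(f),\qquad x(fg)=x_{(1)}(f)\,x_{(2)}(g),\qquad (Sx)(f)=x(Sf).
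\]
Its unit is $\epsilon$ and its counit is $x\mapsto x(1)$. The map $f^\sharp=S(f^*)$ is involutive and multiplicative and reverses the coproduct, so $x^*(f)=\overline{x(f^\sharp)}$ makes $\Aa$ a Hopf $*$-algebra.

The \emph{translations} $f\tl x=(x\otimes\id)\Delta(f)$ and $y\tr f=(\id\otimes y)\Delta(f)$ preserve $\ell^\infty(\GGamma)$ and make $c(\GGamma)$ an $\Aa$-bimodule, with $z(y\tr f\tl x)=(xzy)(f)$. Writing $\bar x(f)=\overline{x(f^*)}$ we have
\begin{equation}\label{eq_sym}
  (y\tr f\tl x)^*=\bar y\tr f^*\tl\bar x,\qquad
  S(y\tr f\tl x)=S^{-1}x\tr Sf\tl S^{-1}y .
\end{equation}
Frobenius reciprocity gives
\begin{equation}\label{eq_supp}
  \Supp(y\tr f\tl x)\subset\bar X\,(\Supp f)\,\bar Y\qquad(x\in\Aa_X,\ y\in\Aa_Y).
\end{equation}
Since $\Delta$ is multiplicative we have the Leibniz rule $(fg)\tl x=(f\tl x_{(1)})(g\tl x_{(2)})$, and likewise for $\tr$. Expanding the right-hand side below by this rule and using the antipode axiom, we get
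\begin{equation}\label{eq_move}
  f\,(g\tl x)=\big((f\tl Sx_{(1)})\,g\big)\tl x_{(2)} .
\end{equation}

\subsection{Quantum subgroups}

We identify a quantum subgroup $\LLambda$ of $\GGamma$ with a subset of $I$ such that $1\in\LLambda=\bar\LLambda=\LLambda\LLambda$. The projection $p=p_\LLambda$ satisfies $S(p)=p$ and $\Delta(p)(1\otimes p)=p\otimes p=\Delta(p)(p\otimes1)$. The cosets $[\alpha]=\alpha\LLambda$ partition $I$ by Frobenius reciprocity, and we fix a set $\Rr$ of representatives. The $*$-algebra
\begin{align*}
  c(\GGamma/\LLambda)&=\{a\in c(\GGamma)\mid(1\otimes p)\Delta(a)=a\otimes p\}\\
  &=\{a\in c(\GGamma)\mid y\tr a=y(1)a\text{ for all }y\in\Aa_\LLambda\}
\end{align*}
is stable under $\tl$, and contains $p_X$ whenever $X$ is a union of cosets. Its elements satisfy $(\alpha\otimes\lambda)(a)=a_\alpha\otimes1$ for $\lambda\in\LLambda$. Hence for $a\in c(\GGamma/\LLambda)$ and $t\in\mathbb C$,
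\begin{equation}\label{eq_const}
  a_\alpha=t1\quad\Longrightarrow\quad a\,p_{[\alpha]}=t\,p_{[\alpha]} .
\end{equation}
In particular $ap=\epsilon(a)p$, and $\Supp a$ is a union of cosets.

Call a subset of $I$ \emph{small} if it meets finitely many cosets $[\alpha]$. If $Y$ is finite and $X$ is small, then $YX$ is small. The elements of $c(\GGamma/\LLambda)$ with small support form the space $c_c(\GGamma/\LLambda)$. The spaces $c(\LLambda\bs\GGamma)$ and $c_c(\LLambda\bs\GGamma)$ are defined symmetrically, and $S$ exchanges the left and right versions.

One calls $(\GGamma,\LLambda)$ a \emph{Hecke pair} if every double coset $\LLambda\alpha\LLambda$ is small. By conjugation, each double coset is then also a finite union of sets $\LLambda\beta$. For a Hecke pair we have
\begin{equation}\label{eq_small}
  X,\ Y\text{ small}\quad\Longrightarrow\quad\bar X,\ XY\text{ small},
\end{equation}
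because $\overline{[\alpha]}\subset\LLambda\bar\alpha\LLambda$ and $[\alpha][\beta]=\alpha(\LLambda\beta\LLambda)$.

\section{Discrete pairs}

Throughout this section $\LLambda$ is an arbitrary quantum subgroup of $\GGamma$. We first express the quotient space through translates of $p$, and then apply this to Hecke operators. A reader interested only in the existence of the completion can go to Section~\ref{sec_completion} after Proposition~\ref{prp_quotient}.

\subsection{Quotient spaces}\label{sec_quotient}

For $\alpha\in I$ put
\[
  \kappa_\alpha=d_\LLambda(\bar\alpha\otimes\alpha)\geq1,\qquad
  u_\alpha=\kappa_\alpha^{-1}h_R(p_{\bar\alpha}\,\cdot\,)\in\Aa_{\bar\alpha}.
\]
Then $Su_\alpha=\kappa_\alpha^{-1}h_L(p_\alpha\,\cdot\,)\in\Aa_\alpha$ is a positive functional.

\begin{lemma}\label{lem_key}
  We have $p\tl u_\alpha=p_{[\alpha]}$. Moreover, for every corepresentation $v$,
  \begin{equation}\label{eq_dim}
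    d_\LLambda(\bar\alpha\otimes v)=\frac{\kappa_\alpha}{d(\alpha)}\,d_{[\alpha]}(v).
  \end{equation}
\end{lemma}

\begin{proof}
  The component of $p\tl u_\alpha$ at $\beta\in I$ is $\kappa_\alpha^{-1}d(\alpha)(\qTr_{\bar\alpha}\otimes\id)(P)$, where $P=(\bar\alpha\otimes\beta)(p)$. It is an intertwiner of $\beta$, hence a scalar. Applying $\qTr_\beta$ we find that this scalar is
  \[
    \frac{d(\alpha)\,d_\LLambda(\bar\alpha\otimes\beta)}{\kappa_\alpha\,d(\beta)} .
  \]
  It vanishes for $\beta\notin[\alpha]$ and equals $1$ for $\beta=\alpha$. As $p\tl u_\alpha\in c(\GGamma/\LLambda)$, it equals $1$ on all of $[\alpha]$ by \eqref{eq_const}. This proves the first claim, and also \eqref{eq_dim} for irreducible $v$. Both sides of \eqref{eq_dim} are additive in $v$.
\end{proof}

\begin{definition}[{\cite[Definitions~3.13 and~3.19]{SVV}}]
  For $a\in c_c(\GGamma/\LLambda)$ and $b\in c_c(\LLambda\bs\GGamma)$ let
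  \[
    \mu(a)=\sum_{\alpha\in\Rr}\kappa_\alpha^{-1}h_L(a_\alpha),\qquad
    a*b=\sum_{\alpha\in\Rr}\kappa_\alpha^{-1}\big(h_R(S(a_\alpha)\,\cdot\,)\otimes\id\big)\Delta(b).
  \]
\end{definition}

In our notation $\mu(a)=\sum_{\alpha\in\Rr}(Su_\alpha)(a)$ and $a*b=b\tl\hat a$, where $\hat a\in\Aa$ is the finite sum $\sum_{\alpha\in\Rr}u_\alpha(S(a)\,\cdot\,)$.

\begin{proposition}\label{prp_quotient}
  We have $c_c(\GGamma/\LLambda)=p\tl\Aa$ and $c_c(\LLambda\bs\GGamma)=\Aa\tr p$, and each space $p_{[\alpha]}c(\GGamma/\LLambda)$ is finite dimensional. For $x\in\Aa$, $a\in c(\GGamma/\LLambda)$ and $b\in c_c(\LLambda\bs\GGamma)$,
  \begin{equation}\label{eq_formulas}
    (p\tl x)*b=b\tl x,\qquad\mu(p\tl x)=x(1),\qquad\mu\big(a\,(p\tl x)\big)=x(Sa).
  \end{equation}
  In particular $*$ and $\mu$ do not depend on $\Rr$.
\end{proposition}

\begin{proof}
  For $a\in c(\GGamma/\LLambda)$ and $z\in\Aa$ we have $(a\tl z)p=\epsilon(a\tl z)p=z(a)p$. So \eqref{eq_move} becomes
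  \begin{equation}\label{eq_product}
    a\,(p\tl x)=x_{(1)}(Sa)\;p\tl x_{(2)}=p\tl x(S(a)\,\cdot\,).
  \end{equation}
  Taking $x=u_\alpha$ and using Lemma~\ref{lem_key}, we see that $ap_{[\alpha]}$ lies in the finite dimensional space $p\tl\Aa_{\bar\alpha}$. If $a$ has small support, summing over $\Rr$ gives $a=p\tl\hat a$. Conversely $p\tl x$ has small support by \eqref{eq_supp}. Thus $c_c(\GGamma/\LLambda)=p\tl\Aa$, and applying $S$ gives $c_c(\LLambda\bs\GGamma)=\Aa\tr p$.

  For $a=p\tl x$ and $b=y\tr p$ we now get $a*b=y\tr p\tl\hat a=y\tr a=b\tl x$. Next, since $S(p)=p$,
  \[
    \mu(p\tl x)=\sum_{\alpha\in\Rr}(x\,Su_\alpha)(p)=\sum_{\alpha\in\Rr}(u_\alpha\,S^{-1}x)(p)
    =\sum_{\alpha\in\Rr}(S^{-1}x)(p_{[\alpha]})=x(1).
  \]
  The last formula follows from this and \eqref{eq_product}.
\end{proof}

\subsection{Hecke operators}

The form $(a\mid b)=\mu(a^*b)$ on $c_c(\GGamma/\LLambda)$ is positive definite, since supports are unions of cosets. We write $\|\cdot\|_2$ for its norm and $\ell^2(\GGamma/\LLambda)$ for the completion. By \eqref{eq_formulas} we have
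\begin{equation}\label{eq_scalar}
  (a\mid p\tl x)=x(a^\sharp),\qquad\text{hence}\qquad(p\tl y\mid a\tl x)=y^*(a\tl x)=(xy^*)(a).
\end{equation}
It follows that translation by $x^*$ is adjoint to translation by $x$.

The \emph{Hecke algebra} is $\Hh(\GGamma,\LLambda)=c_c(\GGamma/\LLambda)\cap c_c(\LLambda\bs\GGamma)$, with product $*$ and involution $\sharp$. The \emph{Hecke operator} of $f\in\Hh(\GGamma,\LLambda)$ is $T(f):a\mapsto a*f$. By \eqref{eq_formulas} it is the $\Aa$-linear endomorphism $p\tl x\mapsto f\tl x$ of $c_c(\GGamma/\LLambda)$. We first recover \cite[Theorem~3.29]{SVV}.

\begin{proposition}\label{prp_endo}
  The space $\Hh(\GGamma,\LLambda)$ is a $*$-algebra, and $T$ is a $*$-anti-isomorphism onto the algebra of adjointable $\Aa$-linear endomorphisms of $c_c(\GGamma/\LLambda)$. For a Hecke pair, every $\Aa$-linear endomorphism is in the range of $T$.
\end{proposition}

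\begin{proof}
  The map $T$ is injective since $T(f)p=f$. By \eqref{eq_scalar}, both $(p\tl y\mid f\tl x)$ and $(f^\sharp\tl y\mid p\tl x)$ equal $(xy^*)(f)$, so $T(f)^*=T(f^\sharp)$.

  Let $F$ be $\Aa$-linear and put $f=F(p)$. We have $F=T(f)$ as soon as $f\in c_c(\LLambda\bs\GGamma)$. If $F$ is adjointable, this holds because $x(f)=(p\mid F(p\tl x))=x((F^*p)^\sharp)$ for all $x$. For a Hecke pair it holds by \eqref{eq_small}, because $f$ inherits from $p$ the relations $f\tl x=x(1)f$, $x\in\Aa_\LLambda$. Finally, taking $F=T(g)T(f)$ shows that $f*g\in\Hh(\GGamma,\LLambda)$ and $T(f*g)=T(g)T(f)$.
\end{proof}

\begin{theorem}\label{thm_bounded}
  Let $f\in\Hh(\GGamma,\LLambda)$ have support $X$. Then $T(f)$ is bounded on $\ell^2(\GGamma/\LLambda)$, and $\|T(f)\|\leq\mu(p_{\bar X})^{1/2}\,\|f\|_2$.
\end{theorem}

\begin{proof}
  Let $\Aa$ act on $c_c(\GGamma/\LLambda)\odot c_c(\GGamma/\LLambda)$ through its coproduct. Again $x^*$ acts as the adjoint of $x$. For $g\in\Hh(\GGamma,\LLambda)$ and $z\in\Aa$ we have, since $z(p\,\cdot\,)\in\Aa_\LLambda$,
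  \[
    \big(p\otimes g\mid(p\otimes g)\tl z\big)=\big(g\mid g\tl z(p\,\cdot\,)\big)=z(p)\,\|g\|_2^2 .
  \]
  The same holds for $g\otimes p$. Taking $z=xx^*$ we obtain
  \[
    \|(p\otimes g)\tl x\|_2=\|(g\otimes p)\tl x\|_2=\|g\|_2\,\|p\tl x\|_2 .
  \]
  The set $X$ is a finite union of cosets on either side, so $e=p_{\bar X}$ belongs to $\Hh(\GGamma,\LLambda)$, and $e^\sharp f=f$. With $z=xy^*$, formula \eqref{eq_scalar} gives
  \[
    \big((e\otimes p)\tl y\mid(p\otimes f)\tl x\big)=z_{(1)}(e^\sharp)\,z_{(2)}(f)=z(f)=\big(p\tl y\mid T(f)(p\tl x)\big).
  \]
  The Cauchy--Schwarz inequality yields $\|T(f)\|\leq\|e\|_2\|f\|_2$.
\end{proof}

\subsection{Property (RT)}

Property (RT) \cite[Definition~3.30]{SVV} asks for a bound on the ratios $\kappa_\gamma/\kappa_\alpha$ with $\gamma\subset\alpha\otimes\beta$, for each fixed $\beta$ such that $\LLambda\beta\LLambda$ and $\LLambda\bar\beta\LLambda$ are small. It follows from \eqref{eq_dim} alone.

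\begin{proposition}\label{prp_RT}
  Let $\beta\in I$ and assume that $\LLambda\bar\beta\LLambda=[\eta_1]\cup\dots\cup[\eta_n]$. Then for all $\alpha,\gamma\in I$ with $\gamma\subset\alpha\otimes\beta$ we have
  \[
    \kappa_\gamma\leq\Big(d(\beta)^2\sum_{i=1}^n\frac{d(\eta_i)^2}{\kappa_{\eta_i}}\Big)\,\kappa_\alpha .
  \]
\end{proposition}

\begin{proof}
  For $\eta\in I$ the number $d_\LLambda(\eta\otimes\beta)$ is at most $d(\eta)d(\beta)$, and it vanishes unless $\eta\in\LLambda\bar\beta$. Therefore
  \[
    \kappa_\gamma\leq d_\LLambda(\bar\gamma\otimes\alpha\otimes\beta)\leq d(\beta)\sum_i d_{[\eta_i]}(\bar\gamma\otimes\alpha).
  \]
  We apply \eqref{eq_dim}, pass to the conjugate corepresentation, and apply \eqref{eq_dim} again:
  \[
    d_{[\eta_i]}(\bar\gamma\otimes\alpha)
    =\frac{d(\eta_i)}{\kappa_{\eta_i}}\,d_\LLambda(\bar\alpha\otimes\gamma\otimes\eta_i)
    \leq\frac{d(\eta_i)}{\kappa_{\eta_i}}\,\frac{\kappa_\alpha}{d(\alpha)}\,d(\gamma)\,d(\eta_i).
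  \]
  It remains to use $d(\gamma)\leq d(\alpha)d(\beta)$.
\end{proof}

\section{The Schlichting completion}\label{sec_completion}

From now on $(\GGamma,\LLambda)$ is a Hecke pair. We construct the pair $(\GG,\HH)$ and then identify its Hecke algebra.

\subsection{The construction}

\begin{definition}[{\cite[Definition~4.5]{SVV}}]
  Let $\Oo=\Oo_c(\GG)$ be the algebra generated by all convolutions of an element of $c_c(\GGamma/\LLambda)$ with an element of $c_c(\LLambda\bs\GGamma)$.
\end{definition}

By Proposition~\ref{prp_quotient} these generators are exactly the translates $y\tr p\tl x$ with $x,y\in\Aa$.

\begin{lemma}\label{lem_algebra}
  The algebra $\Oo$ is a $*$-subalgebra of $\ell^\infty(\GGamma)$, stable under translations and under $S^{\pm1}$. Its elements have small support, and $\Oo\cap c(\GGamma/\LLambda)=c_c(\GGamma/\LLambda)$. It is spanned by the elements $g\tl x$ with $g\in p\Oo$, $x\in\Aa$.
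\end{lemma}

\begin{proof}
  The first assertion follows from \eqref{eq_sym} and the Leibniz rule. The generators have small support by \eqref{eq_supp} and \eqref{eq_small}, hence so do all elements of $\Oo$. As $p\tl\Aa\subset\Oo$, this gives the second assertion. Finally, each $f\in\Oo$ is a finite sum of elements $fp_{[\alpha]}=f\,(p\tl u_\alpha)$, and \eqref{eq_move} puts these in the required span.
\end{proof}

\begin{proposition}\label{prp_hopf}
  With the restrictions of $\Delta$, $\epsilon$ and $S$, the algebra $\Oo$ is a multiplier Hopf $*$-algebra.
\end{proposition}

\begin{proof}
  We compute in the algebra $(\Aa\odot\Aa)^*=\prod_{\alpha,\beta}B(H_\alpha\otimes H_\beta)$. The central projections $p_X$, with $X$ a finite union of cosets, are local units of $\Oo$. We claim that $\Delta(f)(p_X\otimes1)\in\Oo\odot\Oo$ for $f\in\Oo$. This expression is multiplicative in $f$, so we may assume $f=y\tr a$ with $a\in c_c(\GGamma/\LLambda)$. The elements of $a\tl\Aa_X$ lie in $c(\GGamma/\LLambda)$ and are supported in the small set $\bar X\Supp a$. By Proposition~\ref{prp_quotient}, the subspace $f\tl\Aa_X=y\tr(a\tl\Aa_X)$ of $\Oo$ therefore has a finite basis $(w_i)$. Choose $z_i\in\Aa$ with $z_i(w_j)=\delta_{ij}$. Then
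  \[
    \Delta(f)(p_X\otimes1)=\sum_i(z_i\tr f)p_X\otimes w_i ,
  \]
  as one sees by applying $x\otimes\id$ for $x\in\Aa$. This proves the claim.

  Thus multiplying $\Delta(\Oo)$ on either side by $\Oo\otimes1$ gives elements of $\Oo\odot\Oo$. The same holds for $1\otimes\Oo$, because the anti-automorphism $\Theta=\mathrm{flip}\circ(S\otimes S)$ preserves $\Oo\odot\Oo$ and sends $\Delta(f)$ to $\Delta(Sf)$. So $\Delta$ maps $\Oo$ to $\mathcal M(\Oo\odot\Oo)$, and coassociativity is inherited from $\GGamma$.

  The map $T_1$ is the restriction of the transpose of the bijection $x\otimes y\mapsto xy_{(1)}\otimes y_{(2)}$ of $\Aa\odot\Aa$. The inverse bijection is $x\otimes y\mapsto xS(y_{(1)})\otimes y_{(2)}$, whose transpose sends $f\otimes g$ to
  \[
    (\id\otimes S)\big((1\otimes S^{-1}g)\Delta(f)\big)\in\Oo\odot\Oo .
  \]
  Hence $T_1$ is bijective, and so is $T_2=\Theta T_1\Theta^{-1}$. The counit is clearly $\epsilon$, and the formula for $T_1^{-1}$ shows that the antipode is $S$.
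\end{proof}

Put $\Oo(\HH)=p\Oo\subset\ell^\infty(\LLambda)$. On this unital $*$-subalgebra the coproduct of $\ell^\infty(\LLambda)$ is $g\mapsto(p\otimes p)\Delta(g)=(1\otimes p)\Delta(g)$, and by Proposition~\ref{prp_hopf} it takes values in $\Oo(\HH)\odot\Oo(\HH)$. Being stable under $S$, the algebra $\Oo(\HH)$ is thus a Hopf $*$-algebra. The coproduct is norm continuous, and the density conditions hold in any Hopf $*$-algebra, so the norm closure of $\Oo(\HH)$ is a compact quantum group. Its Haar state $h$ satisfies
\begin{equation}\label{eq_haar}
  h\big(p\,(g\tl z)\big)=(z\otimes h)\big((1\otimes p)\Delta(g)\big)=h(g)\,z(p)\qquad(g\in\Oo(\HH),\ z\in\Aa).
\end{equation}

\begin{theorem}\label{thm_main}
  For any Hecke pair $(\GGamma,\LLambda)$, the algebra $\Oo$ defines an algebraic quantum group $\GG$, with left Haar functional
  \[
    \varphi(f)=\sum_{\alpha\in\Rr}h\big(p\,(f\tl Su_\alpha)\big).
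  \]
  The projection $p$ defines a compact open quantum subgroup $\HH$ of $\GG$. We have $c_c(\GG/\HH)=c_c(\GGamma/\LLambda)$, and $\varphi=\mu$ on this space. In particular $\ell^2(\GG/\HH)=\ell^2(\GGamma/\LLambda)$.
\end{theorem}

\begin{proof}
  By \eqref{eq_supp}, the term indexed by $\alpha$ vanishes unless $[\alpha]$ meets $\Supp f$, so the sum is finite. Each term is a positive functional of $f$, since $Su_\alpha$ and $h$ are positive and $p$ is a central projection. For $g\in\Oo(\HH)$ and $x\in\Aa$, formulas \eqref{eq_haar} and \eqref{eq_formulas} give
  \[
    \varphi(g\tl x)=h(g)\sum_{\alpha\in\Rr}(x\,Su_\alpha)(p)=h(g)\,\mu(p\tl x)=h(g)\,x(1).
  \]
  The case $g=p$ shows that $\varphi$ extends $\mu$, and in particular $\varphi(p)=1$. Since the elements $g\tl x$ span $\Oo$, we also get $\varphi(f\tl y)=y(1)\varphi(f)$ for all $f\in\Oo$, $y\in\Aa$. Taking $y=x(k\,\cdot\,)$ with $k\in\Oo$, this reads $(x\otimes\varphi)((k\otimes1)\Delta(f))=x(k)\varphi(f)$ for all $x\in\Aa$, which is left invariance.

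  Finally $p\in\Oo$ is central with $\Delta(p)(1\otimes p)=p\otimes p$, and $c_c(\GG/\HH)=\Oo\cap c(\GGamma/\LLambda)$ was determined in Lemma~\ref{lem_algebra}.
\end{proof}

\subsection{Comparison of the Hecke algebras}

The Hecke algebra of $(\GG,\HH)$ is defined through the dual of $\GG$, so we recall some facts valid for any algebraic quantum group \cite{VD98}, \cite{KVD}, \cite[Section~3]{DCVD}. The modular element $\delta$ is the group-like multiplier such that $(\varphi\otimes\id)\Delta(f)=\varphi(f)\delta$. The Fourier transform identifies the dual $*$-algebra with $\Oo$, equipped with
\[
  f\star g=(\id\otimes\varphi)\big((1\otimes S^{-1}g)\Delta(f)\big),\qquad f^\dagger=S(f)^*\delta .
\]
The dual Haar functional is $\epsilon$. It is faithful, and $\epsilon(f^\dagger\star g)=\varphi(f^*g)$. Its modular group $(\hat\sigma_z)_{z\in\mathbb C}$ consists of automorphisms of $(\Oo,\star)$ with
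\[
  \epsilon(f\star g)=\epsilon(g\star\hat\sigma_{-i}(f)),\qquad\hat\sigma_z(f)^\dagger=\hat\sigma_{\bar z}(f^\dagger).
\]
The map $\hat\sigma_{-i}$ is diagonalizable with positive eigenvalues, and $\hat\sigma_z=(\hat\sigma_{-i})^{iz}$.

By definition $\Hh(\GG,\HH)$ is $c_c(\GG/\HH)\cap c_c(\HH\bs\GG)$ with the operations $\star$ and $\dagger$. It is stable under $\dagger$ because $\delta$ is group-like and $\delta p=(\varphi\otimes\id)(\Delta(p)(1\otimes p))=p$.

\begin{theorem}\label{thm_compare}
  The algebras $\Hh(\GG,\HH)$ and $\Hh(\GGamma,\LLambda)$ are equal, and $T$ maps them anti-isomorphically onto $\End_\GG(c_c(\GG/\HH))=\End_\GGamma(c_c(\GGamma/\LLambda))$. The map $\hat\sigma_{-i/2}$ restricts to a $*$-isomorphism from $(\Hh(\GG,\HH),\dagger)$ onto $(\Hh(\GGamma,\LLambda),\sharp)$.
\end{theorem}

\begin{proof}
  The underlying spaces agree, by Theorem~\ref{thm_main} and an application of $S$. For $a=p\tl x$, $b\in c_c(\LLambda\bs\GGamma)$ and $y\in\Aa$, formula \eqref{eq_formulas} gives
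  \[
    y(a\star b)=\mu\big(S^{-1}(b)\,(p\tl xy)\big)=(xy)(b)=y(a*b),
  \]
  so the products agree as well.

  An endomorphism $F$ of $c_c(\GG/\HH)$ is $\GG$-equivariant if $(\id\otimes F)((k\otimes1)\Delta(a))=(k\otimes1)\Delta(Fa)$ for all $a$ and all $k\in\Oo$. Applying $x\otimes\id$, this means that $F$ commutes with translation by the functionals $x(k\,\cdot\,)$. These exhaust $\Aa$, so $\GG$-equivariance is the same as $\Aa$-linearity, that is, $\GGamma$-equivariance. Proposition~\ref{prp_endo} now gives the statement about $T$.

  For $f,g\in\Oo$ we have $\epsilon(g\star f^\sharp)=\varphi(f^*g)=\epsilon(f^\dagger\star g)$, whence $f^\sharp=\hat\sigma_{-i}(f^\dagger)$. The Hecke algebra is stable under $\sharp$ and $\dagger$, so it is stable under $\hat\sigma_{-i}$, and by diagonalizability under every $\hat\sigma_z$. Finally
  \[
    \hat\sigma_{-i/2}(f)^\sharp=\hat\sigma_{-i}\big(\hat\sigma_{i/2}(f^\dagger)\big)=\hat\sigma_{-i/2}(f^\dagger).\qedhere
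  \]
\end{proof}

\end{document}
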